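# Flux, entropy and torus decompositions of symplectic four-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we show that flux can force a symplectic isotopy to be chaotic. We prove a local-to-global lower bound for topological entropy on closed symplectic four-manifolds which decompose along three-tori: each piece with pseudo-Anosov monodromy contributes a term linear in the flux. The bound is sharp, and it has no volume-preserving counterpart. As a consequence we obtain a closed four-manifold on which every symplectomorphism of zero entropy in the identity component is Hamiltonian. For flows we establish the same sharp bound for every symplectic form on the product of a circle and a closed hyperbolic three-manifold.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Blocks and their flows. 4. Covering spaces and Floer homology. 5. Arbitrary symplectic forms.

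## 1. Introduction

Cut-and-paste methods are very effective in the Floer theory of surfaces. Pascaleff and Sibilla [PS] assemble the Fukaya category of a closed surface of genus $g\ge 2$ from the pieces of a pants decomposition, by working equivariantly on an infinite cover. They propose extending such methods to compact manifolds of higher dimension. Among the first examples are surface bundles over the torus. These decompose along three-tori, and the interesting pieces are products of a circle with a hyperbolic mapping torus.

One structure that any such extension must account for is flux. Symplectic isotopies of a closed manifold $X$ are classified, up to Hamiltonian ones, by $H^1(X;\mathbb R)$, and this group acts on the Fukaya category. On a surface the action is tame. Every flux class is realized by a flow, and flows on surfaces have zero entropy. In higher dimensions Kartal [Ka2] has shown, under monotonicity and generation hypotheses, that Floer cohomology stays bounded under iteration of an element of the identity component.

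Can flux force exponential complexity? In the volume-preserving category it cannot: every flux class contains a flow of zero entropy (Remark 4.5). We show that the symplectic answer is different already in dimension four, and that the complexity can be read off from the pieces of a decomposition.

### 1.1. Main results

For $a\in H^1(X;\mathbb R)$ we define the *entropy of the flux class* by
$$
h(a)=\inf\{\,h_{\rm top}(f_1)\ :\ (f_t)_{t\in[0,1]}\text{ is a symplectic isotopy with flux }a\,\}.
$$
The function $h$ is a symplectic invariant of $X$.

Let $F$ be a compact connected surface with $\chi(F)<0$ and area form $\sigma$. Let $\phi$ be an area-preserving diffeomorphism of $F$ which is the identity near $\partial F$ and whose mapping class is pseudo-Anosov, with dilatation $\lambda$. We set
$$
Y=(\mathbb R\times F)/\big((t+1,x)\sim(t,\phi(x))\big),\qquad B=S^1_\theta\times Y,\qquad \omega=dt\wedge d\theta+\sigma ,
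$$
and call $B$ a *block* of dilatation $\lambda$. A block embedded symplectically in a closed four-manifold $X$ is *essential* if its boundary three-tori are $\pi_1$-injective in $X$ and the class $[dt]$ extends to $X$. We allow $\partial F=\varnothing$, in which case $X=B$. We write $a(S^1)$ for the value of $a$ on the circle factor.

**Theorem 1.1.** *Let $X$ be a closed symplectic four-manifold with $\pi_2(X)=0$, containing an essential block of dilatation $\lambda$. If $a\in H^1(X;\mathbb R)$ vanishes on the components of $\partial F$, then*
$$h(a)\ \ge\ |a(S^1)|\,\log\lambda .$$
*The same bound holds for the entropy of any isotopy of homeomorphisms which is a uniform limit of symplectic isotopies with flux $a$.*

We refer to Theorem 4.3 in the main text, which also gives a bound on periodic points. No further information about the rest of $X$ is needed, so a manifold with several blocks inherits the largest of their bounds. This has the following consequences (Corollary 4.4).

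**Corollary 1.2.**

1. *Every closed fibered hyperbolic three-manifold $Y$, with monodromy of dilatation $\lambda$, admits a symplectic form on $S^1\times Y$ for which $h(s[d\theta]+r[dt])=|s|\log\lambda$ for all real $r,s$.*
2. *There is a closed symplectic four-manifold with $b_1=2$ on which every non-Hamiltonian element of $\mathrm{Symp}_0$ has positive topological entropy.*

The proof of Theorem 1.1 rests on a resonance. After a suitable time the flow of $\partial_t$ returns as an iterate of $\phi$, and periodic orbits of $\phi$ become tori of fixed points. These tori have Euler characteristic zero, so topological fixed point theory does not protect them. However, at resonance the action functional is single-valued, and we can work equivariantly on the universal cover of the loop space. There each torus unwraps to a plane, and the Euler characteristic of Floer homology becomes a Nielsen index.

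#### Arbitrary symplectic forms

Theorem 1.1 uses a standard form on the block. We do not know whether all symplectic forms on $S^1\times Y$ are standard up to diffeomorphism. For flows we can avoid this question.

Let $Y$ be a closed orientable hyperbolic three-manifold and let $\omega$ be any symplectic form on $S^1\times Y$. Define $\alpha\in H^1(Y;\mathbb R)$ by $\alpha(\gamma)=\int_{S^1\times\gamma}\omega$. Friedl and Vidussi [FV] proved that $\alpha$ lies in the open cone on a fibered face of the Thurston norm ball. Hence Fried's entropy $\mathrm{ent}(\alpha)>0$ is defined. It equals $\log\lambda$ when $\alpha$ is the class of a fibration with connected fibers.

**Theorem 1.3.** *Let $\omega$ be any symplectic form on $S^1\times Y$, and let $V$ be a smooth symplectic vector field. Then the flow of $V$ satisfies*
$$h_{\rm top}(V)\ \ge\ \Big|\int_{S^1}\iota_V\omega\Big|\cdot \mathrm{ent}(\alpha).$$

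This is Theorem 5.4 below, and it is sharp by Corollary 1.2. Here we use finite covers. Separability of $\pi_1(Y)$ isolates one periodic orbit of the pseudo-Anosov flow, Seiberg–Witten theory turns it into a holomorphic curve, and a slice of that curve converges to an orbit of $V$.

**Remark 1.4.** Several ingredients have a history.

- Rotating the base of a symplectic mapping torus recovers the monodromy. This idea is central to Seidel's work on flux [Se] and to Kartal's [Ka1].
- Floer complexes for non-contractible orbits of symplectic vector fields were constructed by Burghelea and Haller [BH], following Lê and Ono [LO].
- Lee [Le] used genus one Gromov invariants to find non-contractible orbits of symplectic vector fields. Extracting dynamics from stretched curves is also a familiar technique; see for instance [FH].
- Bounding entropy by homotopical growth goes back to Ivanov [Iv]. For Reeb flows, entropy bounds were obtained by Macarini and Schlenk [MaS] and by Alves [Al].

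Within $\mathrm{Symp}_0$, Polterovich [Pol] proved polynomial lower bounds for the growth of iterates. To our knowledge the theorems above are the first in which flux forces positive entropy.

**Remark 1.5.** We do not obtain a gluing formula for the Fukaya category of a closed four-manifold. Our local-to-global statement concerns periodic orbits and entropy only. Also, Theorem 1.3 is restricted to flows, and we do not know whether it holds for all isotopies.

## 2. Preliminaries

### 2.1. Notations and conventions

We set $S^1=\mathbb R/\mathbb Z$. Isotopies start at the identity and are extended to all $t\ge0$ by $f_{t+1}=f_t\circ f_1$. The flux of a symplectic isotopy generated by $V_t$ is $\int_0^1[\iota_{V_t}\omega]\,dt$. It is additive under concatenation. An isotopy with zero flux is homotopic, with fixed endpoints, to a Hamiltonian one [MS, §10.2].

The *trace* of a fixed point $x$ of $f_1$ is the loop $t\mapsto f_t(x)$. We identify free homotopy classes of loops with conjugacy classes in the fundamental group. The entropy of a vector field is that of its time-one map.

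### 2.2. Preliminaries on entropy

Let $(f_t)$ be a continuous isotopy of a closed Riemannian manifold. Let $N(n,C)$ be the number of free homotopy classes of loops formed by a trajectory $(f_t(x))_{0\le t\le n}$ followed by a path of length at most $C$.

**Lemma 2.1.**

1. *For every $\rho>0$ there are finite sets $E_n$ with $\limsup\frac1n\log|E_n|\le h_{\rm top}(f_1)$ and with the following property. For every $x$ there is $y\in E_n$ such that $d(f_t(x),f_t(y))<\rho$ for $0\le t\le n$.*
2. *For every $C$ we have $\limsup\frac1n\log N(n,C)\le h_{\rm top}(f_1)$.*

*Proof.* The first statement is the definition of entropy by spanning sets, combined with uniform continuity of the isotopy.

For the second, take $\rho$ smaller than the injectivity radius. A loop counted by $N(n,C)$ is homotopic to the trajectory of some $y\in E_n$ followed by a path of length at most $C+2\rho$. The number of homotopy classes of such paths between two given points is uniformly bounded. ∎

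### 2.3. Preliminaries on pseudo-Anosov flows

Let $Y$ be a mapping torus as in the Introduction. By Thurston's theorem its interior is hyperbolic of finite volume. Let $\Psi$ be the suspension flow of the pseudo-Anosov representative of $\phi$.

A closed orbit is *prime* if it is not an iterate. It is *regular* if it avoids the singularities and the boundary. We denote by $P_k$ the set of prime regular orbits of degree $k$ over the circle. We use the following standard facts [FLP, JG, Ji].

- **(P1)** A prime regular orbit $\gamma$ is not freely homotopic to any other closed orbit or into $\partial Y$. It is primitive in $\pi_1(Y)$, and its centralizer is $\langle\gamma\rangle$.
- **(P2)** Let $W$ be a smooth vector field on $Y$, positively transverse to the fibers and tangent to the boundary. Suppose that its closed orbits in the class of $\gamma\in P_k$ are non-degenerate, with linearized return maps $R_1,\dots,R_r$. Then $\sum_j\operatorname{sign}\det(1-R_j)=\pm1$.
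- **(P3)** $\limsup\frac1k\log|P_k|=\log\lambda$.

Fact (P2) is the homotopy invariance of the index of a Nielsen class. The class of $\gamma$ accounts for $k$ Nielsen classes of $\phi^k$, each of index $\pm1$, and each closed orbit of $W$ in this class meets each of them once.

Now let $Y$ be closed, and let $\alpha$ lie in the open fibered cone containing the fibration. Then $\alpha$ is positive on all closed orbits of $\Psi$, and only finitely many satisfy $\alpha\le L$. Fried's entropy is [Fr1]
$$
\mathrm{ent}(\alpha)=\lim_{L\to\infty}\frac1L\log\#\{\gamma\text{ prime and regular}:\alpha(\gamma)\le L\}.
$$
It is positive, and it is unchanged by pull-back to finite covers.

## 3. Blocks and their flows

Throughout Sections 3 and 4, $X$, $B$ and $a$ are as in Theorem 1.1. We fix a class $\tau\in H^1(X;\mathbb R)$ extending $[dt]$, and we write
$$a|_B=s[d\theta]+b,\qquad b\in H^1(Y;\mathbb R).$$
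There is nothing to prove if $s=0$. Passing to the inverse isotopy changes the sign of the flux and preserves entropy, so we assume $s>0$.

### 3.1. Loops in a block

**Lemma 3.1.** *Let $\gamma\in P_k$ and $m\in\mathbb Z$, and let $g=(m,\gamma)\in\mathbb Z\times\pi_1(Y)=\pi_1(B)$.*

1. *The centralizer of $g$ in $\pi_1(X)$ is $\mathbb Z\times\langle\gamma\rangle$.*
2. *No loop in $\overline{X\setminus B}$ is freely homotopic to $g$.*
3. *A loop in $B$ which is freely homotopic to $g$ in $X$ is freely homotopic to $g$ in $B$.*

*Proof.* Cutting along $\partial B$ presents $\pi_1(X)$ as the fundamental group of a graph of groups. Consider its Bass–Serre tree. The element $g$ fixes the vertex $v$ with stabilizer $\pi_1(B)$. By (P1) it fixes no edge at $v$, so $v$ is its only fixed vertex.

Consequently each conjugate of $g$ fixes exactly one vertex, which lies in the orbit of $v$. This gives (2). An element conjugating $g$ into $\pi_1(B)$ must fix $v$. This gives (3), and together with (P1) it gives (1). ∎

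### 3.2. The local model

Fix $\gamma\in P_k$. Choose $\varepsilon\in[0,s/k)$ such that
$$m=-\frac{b(\gamma)+\varepsilon k}{s}$$
is an integer. We set
$$
T=k/s,\qquad c_\gamma=T(a+\varepsilon\tau),\qquad g_\gamma=(m,\gamma).\tag{3.1}
$$

**Proposition 3.2.** *There is a symplectic flow on $X$ with flux $c_\gamma$ which has the following properties.*

1. *The fixed points of its time-one map $\psi$ with trace in the class $g_\gamma$ form finitely many disjoint tori $Z_1,\dots,Z_r$. These are symplectic, and $\ker(d\psi-1)=TZ_j$ along $Z_j$.*
2. *The inclusion of $Z_j$ identifies $\pi_1(Z_j)$ with the centralizer of $g_\gamma$.*
3. *If $R_j$ is the map induced by $d\psi$ on the normal plane of $Z_j$, then $\sum_j\operatorname{sign}\det(1-R_j)=\pm1$.*

*Proof.* Choose a closed one-form $\eta$ on $Y$ in the class $b+\varepsilon[dt]$. Since $b$ vanishes on the components of $\partial F$, we may take $\eta$ to be a constant multiple of $dt$ near each boundary torus. Extend $s\,d\theta+\eta$ to a closed form on $X$ in the class $a+\varepsilon\tau$, and let $V$ be the corresponding symplectic vector field.

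On $B$ we have $V=u\,\partial_\theta+W$, with $W=s\,\partial_t+W'$. Here $W'$ is tangent to the fibers, and
$$
\iota_{W'}\sigma-u\,dt=\eta .
$$
Evaluating on $\partial_t$ and on $W'$ gives $u=-\eta(\partial_t)$ and $\eta(W')=0$. Therefore
$$u=-\eta(W)/s.\tag{3.2}$$

Near $\partial Y$ we have $W'=0$. Hence the flow of $V$ preserves $B$ and its complement, and the orbits of $W$ which come near $\partial Y$ are tangent to boundary-parallel tori.

It follows from (P1) that the closed orbits of $W$ in the class $\gamma$ are embedded and stay away from the boundary. Adding an exact form to $\eta$ changes the return map of $W$ by a Hamiltonian perturbation. By the usual transversality argument [HS], we may therefore assume that these orbits are non-degenerate. Call them $o_1,\dots,o_r$.

Each $o_j$ has period $T$, because $dt(W)=s$. By (3.2), along $o_j$ the coordinate $\theta$ changes by $-\eta(\gamma)/s=m$. Thus every point of $Z_j=S^1\times o_j$ is fixed by the time-$T$ flow of $V$, with trace in the class $g_\gamma$. By Lemma 3.1 there are no other such points.

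We take the flow of $TV$, whose flux is $c_\gamma$. The torus $Z_j$ is symplectic since $\omega(W,\partial_\theta)=s$, and $R_j$ is the linearized return map of $o_j$. Statement (1) follows from non-degeneracy, (2) from Lemma 3.1, and (3) from (P2). ∎

## 4. Covering spaces and Floer homology

### 4.1. Floer homology on the universal cover of the loop space

Let $\mathcal L$ be the component of the free loop space of $X$ given by a class $g$. Since $\pi_2(X)=0$, evaluation identifies $G=\pi_1(\mathcal L)$ with the centralizer of $g$.

Let $V_t$ be a one-periodic symplectic vector field with $[\iota_{V_t}\omega]=c$ for all $t$. Its one-periodic orbits in the class $g$ are the zeros of the closed one-form
$$
\mathfrak a_x(\xi)=\int_0^1\omega\big(\xi(t),\dot x(t)-V_t(x(t))\big)\,dt
$$
on $\mathcal L$. The cohomology class of $\mathfrak a$ depends only on $c$. We say that $(c,g)$ is *resonant* if this class is zero.

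Suppose that $(c,g)$ is resonant and that the orbits in the class $g$ are non-degenerate. Let $CF$ be the $\mathbb Z/2$-graded $\mathbb F_2$-vector space generated by their lifts to the universal cover of $\mathcal L$. It is a finitely generated free $\mathbb F_2[G]$-module. The differential counts Floer cylinders in the usual way.

No completion is needed. Indeed, $\mathfrak a$ has a primitive on $\mathcal L$, so the energy of a cylinder is determined by its two limiting orbits, and there are no spheres to bubble off. The moduli spaces thus have the usual compactness property, even when all homotopy classes of cylinders are taken together.

Two such vector fields with the same $c$ differ by a Hamiltonian vector field, so continuation cylinders also satisfy a uniform energy bound. The standard argument [HS, LO, BH] shows that the homology $HF(c,g)$ depends only on $c$ and $g$.

**Lemma 4.1.** *Suppose that $(c,g)$ is resonant and $HF(c,g)\ne0$. Then every symplectic isotopy with flux $c$ has a fixed point with trace in the class $g$.*

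*Proof.* Let $\psi_t$ be a symplectic flow with flux $c$. The isotopy $\psi_t^{-1}f_t$ has zero flux. Hence $f_t$ is homotopic with fixed endpoints to $\psi_t\circ\chi_t$, where $\chi_t$ is Hamiltonian and stationary near $t=0,1$.

This homotopy does not change the fixed points or the classes of their traces. The new isotopy is generated by a one-periodic vector field of constant class $c$. If it had no orbit in the class $g$, the complex $CF$ would be zero. ∎

**Proposition 4.2.** *For every $\gamma\in P_k$, the pair $(c_\gamma,g_\gamma)$ is resonant and $HF(c_\gamma,g_\gamma)\neq0$.*

*Proof.* We use the flow of Proposition 3.2. Sending a fixed point to its trace embeds each $Z_j$ in $\mathcal L$, and this embedding induces an isomorphism on $\pi_1$. The form $\mathfrak a$ vanishes along $Z_j$, so all its periods vanish. This proves resonance.

The $Z_j$ are Morse–Bott critical manifolds of a primitive of $\mathfrak a$. Equivalently, they are components of a clean intersection between the diagonal and the graph of $\psi$. Perturb by a small Morse function on each $Z_j$.

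By Poźniak's theorem [Poz], see also [BPS], for suitable data the Floer cylinders of small energy are the gradient lines of these Morse functions. The action gives a finite filtration of $CF$ by $\mathbb F_2[G]$-subcomplexes, and the homology of the associated graded complex is
$$
\bigoplus_{j=1}^r H_*(Z_j;\mathbb F_2[G])=\bigoplus_{j=1}^r H_*(\mathbb R^2;\mathbb F_2)=\bigoplus_{j=1}^r\mathbb F_2 .
$$

The $j$-th summand has the parity of the orbit lying over an extremum of the Morse function on $Z_j$. Up to a global convention, this parity is given by the fixed point index of the orbit. Along $Z_j$ the perturbed map is elliptic at this point and contributes $+1$. The normal direction contributes $\operatorname{sign}\det(1-R_j)$.

It follows that $HF(c_\gamma,g_\gamma)$ is finite-dimensional over $\mathbb F_2$, with Euler characteristic
$$\pm\sum_j\operatorname{sign}\det(1-R_j)=\pm1 .\qquad∎$$

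We stress that the cylinders of larger energy may leave the block. We never need to count them, since they do not affect the Euler characteristic. This is the reason why the computation is local.

### 4.2. The entropy bound

**Theorem 4.3.** *Let $(f_t)$ be a symplectic isotopy with flux $a$, or a continuous isotopy which is a uniform limit of such. Then $h_{\rm top}(f_1)\ge s\log\lambda$.*

*If in addition $b=0$ and $k=ns$ is an integer for some $n\ge1$, then $f_1^n$ has at least $|P_k|$ fixed points.*

*Proof.* Assume first that $(f_t)$ is symplectic. Let $\gamma\in P_k$ and $n=\lfloor k/s\rfloor$. With the notation of (3.1),
$$
c_\gamma-na=(T-n)\,a+T\varepsilon\,\tau ,
$$
and both coefficients lie in $[0,1)$.

Fix closed forms representing $a$ and $\tau$. The corresponding linear combination generates a flow with flux $c_\gamma-na$. Its time-one trajectories have length bounded by a constant $C$, independent of $\gamma$, of $k$ and of $(f_t)$.

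Concatenating $(f_t)_{0\le t\le n}$ with this flow gives an isotopy with flux $c_\gamma$. By Lemma 4.1 and Proposition 4.2 it has a fixed point with trace in the class $g_\gamma$. So this class is represented by a trajectory of $(f_t)$ of duration $n$, followed by a path of length at most $C$.

This conclusion passes to uniform limits: choose a convergent subsequence of initial points, and replace $C$ by $C+1$.

By (P1) and Lemma 3.1, distinct elements of $P_k$ give distinct classes in $X$. Hence $N(n,C+1)\ge|P_k|$. Since $k/n\to s$, Lemma 2.1 and (P3) give the entropy bound.

In the situation of the last statement we have $\varepsilon=0$ and $T=n$. No correction is needed, so each class $g_\gamma$ is the trace of a fixed point of $f_1^n$. This also passes to uniform limits. ∎

### 4.3. Examples

**Corollary 4.4.** *Both statements of Corollary 1.2 hold.*

*Proof.* (1) By Gerber and Katok [GK], a pseudo-Anosov map of a closed surface is topologically conjugate, by a homeomorphism isotopic to the identity, to a smooth diffeomorphism $\phi$ preserving a smooth area form. In particular $h_{\rm top}(\phi)=\log\lambda$.

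Form the block $X=B$ using this $\phi$. The vector field $s\,\partial_t-r\,\partial_\theta$ has flux $s[d\theta]+r[dt]$. Its flow is the product of a rotation with the suspension flow at speed $s$, so it has entropy $|s|\log\lambda$. Theorem 4.3 gives the opposite inequality.

(2) Write the closed surface $F$ of genus two as a union $F_1\cup F_2$ of one-holed tori. Let $\phi_i$ be an area-preserving diffeomorphism supported in the interior of $F_i$, acting on $H_1(F_i)$ by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Its class on $F_i$ is pseudo-Anosov with $\lambda=(3+\sqrt5)/2$.

The two maps commute. Let $X\to T^2$ be the flat $F$-bundle with monodromy $\phi_1$ in the $t$ direction and $\phi_2$ in the $\theta$ direction, equipped with the form $dt\wedge d\theta+\sigma$.

The manifold $X$ is aspherical. No non-zero class in $H^1(F;\mathbb R)$ is fixed by both maps, so $H^1(X;\mathbb R)$ is spanned by $[d\theta]$ and $[dt]$.

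The sub-bundle with fiber $F_1$ is an essential block. So is the one with fiber $F_2$, in the coordinates $(\theta',t')=(-t,\theta)$. Applying Theorem 4.3 to both gives
$$
h(s[d\theta]+r[dt])\ \ge\ \max(|s|,|r|)\,\log\lambda .
$$
Thus an isotopy ending at a map of zero entropy has zero flux, and the map is Hamiltonian. ∎

**Remark 4.5.** These bounds are not forced by topology or by volume. The volume flux of a symplectic isotopy is $a\cup[\omega]\in H^3(X;\mathbb R)\cong H_1(X;\mathbb R)$.

Choose disjoint embedded circles spanning $H_1(X;\mathbb R)$, with tubular neighborhoods $S^1\times D^3$ on which the volume form is a product. On each of them, rotate the circle $S^1\times\{z\}$ at a speed which is a compactly supported function of $z$. The resulting flows preserve volume, have zero entropy, and realize every volume flux.

## 5. Arbitrary symplectic forms

In this section $Y$ is a closed orientable hyperbolic three-manifold, $\omega$ is any symplectic form on $X=S^1\times Y$, and $\alpha$ is its Künneth component. We denote by $\Psi$ the pseudo-Anosov flow of the fibered cone containing $\alpha$.

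By Agol [Ag], $Y$ has a finite cover with $b_1\ge2$. Neither side of the inequality in Theorem 1.3 changes on passing to a finite cover of $Y$, so we assume $b_1(Y)\ge2$.

### 5.1. Holomorphic curves in finite covers

We need two external inputs. The first is that cyclic subgroups of $\pi_1(Y)$ are *conjugacy distinguished* [Ag, RZ]. That is, if $g$ is not conjugate into $\langle\gamma\rangle$, then the same is true in some finite quotient.

The second comes from Seiberg–Witten theory. Put $H=H_1(Y;\mathbb Z)/\text{torsion}$, and consider the zeta function
$$
\zeta=\exp\sum_{o}\frac{\operatorname{ind}(o)}{\operatorname{mult}(o)}\,[o].
$$
The sum runs over all closed orbits of $\Psi$, including iterates, and $\operatorname{ind}$ is the fixed point index. We regard $\zeta$ as an element of the completion of $\mathbb Q[H]$ with respect to $\alpha$. We use three theorems.

- Up to multiplication by $\pm H$, the series $\zeta$ is the Milnor torsion of $Y$ [Fr2]. This is a symmetric Laurent polynomial. With the same ambiguity, it equals the Seiberg–Witten polynomial of $Y$ [MT], and hence that of $S^1\times Y$ [Kr].
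- The canonical $\mathrm{spin}^c$ structure $\mathfrak s_\omega$ has invariant $\pm1$. If $A\ne0$ and $\mathfrak s_\omega+PD(A)$ has non-zero invariant, then $\omega(A)>0$ [Ta1].
- In the latter case, for every compatible $J$ the class $A$ is represented by a $J$-holomorphic map from a closed, possibly disconnected, Riemann surface [Ta2].

Normalize the Seiberg–Witten polynomial so that $\mathfrak s_\omega$ gives its constant term. Both this polynomial and $\zeta$ then have the form $\pm1$ plus terms on which $\alpha$ is positive. So they agree up to sign.

We conclude that *if $h\neq0$ has non-zero coefficient in $\zeta$, then the real homology class of $S^1\times h$ is represented by a $J$-holomorphic curve for every compatible $J$.* The same applies to every finite cover of $Y$.

**Proposition 5.1.** *Let $\gamma$ be a prime regular orbit of $\Psi$, and let $S$ be a finite set of conjugacy classes in $\pi_1(Y)$. There are a finite cover $\widetilde Y\to Y$ and a closed lift $\tilde\gamma$ of $\gamma$, of degree one, with the following properties.*

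1. *If a loop in $\widetilde Y$ projects to a class in $S$, then this class is a power of $\gamma$, possibly trivial.*
2. *For every compatible $J$ on $S^1\times\widetilde Y$, the real homology class of $S^1\times\tilde\gamma$ is represented by a $J$-holomorphic curve.*

*Proof.* Enlarge $S$ so that it contains the classes of all closed orbits $o$ of $\Psi$ with $\alpha(o)\le\alpha(\gamma)$.

Choose a finite quotient of $\pi_1(Y)$ in which every class of $S$ that is not conjugate into $\langle\gamma\rangle$ is still not conjugate into the image of $\langle\gamma\rangle$. Let $\widetilde Y$ correspond to the preimage of that image. Then $\gamma$ has a closed lift $\tilde\gamma$ of degree one, and (1) holds.

Consider a closed orbit of the lifted flow with $\alpha\le\alpha(\gamma)$. Its projection is homotopic to a power of $\gamma$. Since $\alpha$ is positive on closed orbits, the exponent is $1$. By (P1) the projection is $\gamma$ itself.

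These orbits are therefore the degree one lifts $\tilde\gamma_1,\dots,\tilde\gamma_q$ of $\gamma$. They all have the same index, equal to $\pm1$. So the zeta function of the cover is
$$
1\pm\big([\tilde\gamma_1]+\dots+[\tilde\gamma_q]\big)+\big(\text{terms with }\alpha>\alpha(\gamma)\big).
$$
The coefficient of $[\tilde\gamma]$ is non-zero, and (2) follows. ∎

### 5.2. From curves to closed orbits

The next lemma holds on any closed symplectic four-manifold. Closed orbits are allowed to be iterated.

**Lemma 5.2.** *Let $(M,\omega)$ be a closed symplectic four-manifold, let $\mu:M\to\mathbb R/p\mathbb Z$ be smooth, and let $\iota_V\omega=d\mu$. Suppose that $A\in H_2(M;\mathbb R)$ is represented by a $J$-holomorphic curve for every compatible $J$. Let $\xi$ be a closed one-form such that*
$$e=\langle[\xi]\cup[d\mu],A\rangle>0 .$$
*Then for every $\delta>0$ the field $V$ has a closed orbit $o$ with $\xi(o)>0$, whose period $T$ satisfies*
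$$
T\le(1+\delta)\frac{\omega(A)}{p},\qquad T\le(1+\delta)\frac{\omega(A)}{e}\,\xi(o).
$$

*Proof.* Set $P=(1+\delta)\omega(A)/p$. By Sard's theorem there is a finite union $I$ of closed intervals of regular values of $\mu$, of total length at least $p/(1+\delta)$.

Near $\mu^{-1}(I)$ choose a vector field $U$ with $d\mu(U)=1$, so that $\omega(V,U)=1$. Let $E$ be the symplectic complement of the span of $V$ and $U$. Then $\ker d\mu=\mathbb RV\oplus E$. Fix a compatible complex structure $J_E$ on $E$, with its associated norm.

For each integer $N\ge1$ choose a compatible $J_N$ on $M$ such that, over $I$,
$$J_NV=U/N,\qquad J_N|_E=J_E .$$
Let $w:(C,j)\to M$ be a $J_N$-holomorphic curve representing $A$.

Let $c\in I$ be a regular value of $\mu\circ w$, and let $C_c$ be the corresponding level curve. A non-zero tangent vector $v$ to $C_c$ maps to $\kappa V+v_E$, with $v_E\in E$. We have $d\mu(jv)=\kappa/N$, so $\kappa\neq0$. Parametrize $C_c$ by a parameter $l$ for which $\kappa=1$. Then
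$$
\omega(v,jv)=\frac1N+|v_E|^2,\qquad d\mu(jv)=\frac1N .
$$
The coarea formula gives
$$
\int_I\int_{C_c}\big(1+N|v_E|^2\big)\,dl\,dc\ \le\ \omega(A).
$$
Hence there is a regular value $c$ for which the inner integral is at most $P$.

By Stokes' theorem, the integral of $\xi$ over a regular level of $\mu\circ w$ does not depend on the level. Integrating over $\mathbb R/p\mathbb Z$ shows that it equals $e/p$.

We have obtained a finite collection of loops solving $\dot x=V(x)+v_E$, such that

- their total period is at most $P$;
- $\int|v_E|^2\,dl\le P/N$;
- the total integral of $\xi$ over them is $e/p$.

There is $T_0>0$ such that, for large $N$, any of these loops with period less than $T_0$ is shorter than the injectivity radius. Such loops are contractible, and we discard them. At most $P/T_0$ loops remain, and they are bounded in $W^{1,2}$.

Let $N\to\infty$. Along a subsequence the remaining loops converge uniformly to closed orbits $o_i$ of $V$, with periods $T_i$ satisfying
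$$
\sum_iT_i\le P,\qquad\sum_i\xi(o_i)=e/p .
$$
At least one of them has $\xi(o_i)>0$ and $T_i\le(Pp/e)\,\xi(o_i)$. This is the required orbit. ∎

**Proposition 5.3.** *Let $V$ be a symplectic vector field on $X$ such that $[\iota_V\omega]$ is rational and $s=\int_{S^1}\iota_V\omega\neq0$. Let $\gamma$ be a prime regular orbit of $\Psi$, and let $\delta>0$. Then there are an integer $j\ne0$ and a closed orbit of $V$ whose projection to $Y$ is homotopic to $\gamma^j$ and whose period is at most*
$$(1+\delta)\,|j|\,\alpha(\gamma)/|s| .$$

*Proof.* Write $\iota_V\omega=d\mu$ with $\mu:X\to\mathbb R/p\mathbb Z$. Let $S$ be the set of classes in $Y$ of projections of closed orbits of $V$ with period at most $(1+\delta)\alpha(\gamma)/p$. These loops have bounded length, so $S$ is finite.

Take the cover given by Proposition 5.1. Apply Lemma 5.2 to $S^1\times\widetilde Y$, with $A=[S^1\times\tilde\gamma]$ and with $\xi$ representing $\pm\alpha$. We have $\omega(A)=\alpha(\gamma)$, and we choose the sign so that $e=|s|\,\alpha(\gamma)$.

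The first period bound shows that the resulting orbit $o$ projects to a class in $S$. Hence this class is $\gamma^j$ for some $j$. Since $\xi(o)>0$, we have $j\ne0$ and $\xi(o)=|j|\,\alpha(\gamma)$. The second period bound gives the claim. ∎

### 5.3. The entropy bound

The orbits we have found may wind several times around $\gamma$. We use the hyperbolic metric to cut out a single turn.

**Theorem 5.4.** *For every smooth symplectic vector field $V$ on $X$ we have $h_{\rm top}(V)\ge|s|\,\mathrm{ent}(\alpha)$, where $s=\int_{S^1}\iota_V\omega$.*

*Proof.* We may assume $s\neq0$. Adding small closed forms to $\iota_V\omega$, we can approximate $V$ in the $C^\infty$ topology by fields with rational class. Entropy is upper semicontinuous in this topology [Yo, Ne]. So we may also assume that $[\iota_V\omega]$ is rational.

Fix $\delta>0$. Given $L$, set
$$n=\lceil(1+\delta)L/|s|\rceil .$$
Let $E_n$ be as in Lemma 2.1, for a small fixed $\rho$. For each $y\in E_n$ choose a lift $c_y:[0,n]\to\mathbb H^3$ of the projection to $Y$ of its trajectory. The constants $C_1,C_2$ below, and the implied constants, do not depend on $L$ or $\gamma$.

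Let $\gamma$ be a prime regular orbit with $\alpha(\gamma)\le L$, and let $\ell$ be its translation length in $\mathbb H^3$. Take the orbit of Proposition 5.3, with period $T\le|j|n$. Its projection to $Y$ lifts to a curve $c$ in $\mathbb H^3$ with
$$c(t+T)=\gamma^jc(t),$$
where $\gamma$ now denotes a suitable element of its conjugacy class.

Let $\pi$ be the nearest-point projection to the axis of $\gamma$. During one period, $\pi\circ c$ moves by $|j|\ell$. Divide the period into $|j|$ equal intervals. Each has length at most $n$, and on one of them $\pi\circ c$ moves by at least $\ell$.

The trajectory on this interval is shadowed by that of some $y\in E_n$. After conjugating $\gamma$, we find an integer $0\le i\le n$ such that $c_y(0)$ and $c_y(i)$ lie within a distance $C_1$ of the two endpoints of this piece of $c$. Since $\pi$ is $1$-Lipschitz,
$$
d\big(\pi c_y(0),\pi c_y(i)\big)\ge\ell-2C_1 .
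$$

There is a universal constant $D$ with the following property. If two points of $\mathbb H^3$ have projections to a geodesic at distance at least $D$, then the segment joining them passes within $D$ of every point between the two projections.

All but finitely many $\gamma$ satisfy $\ell\ge D+2C_1$. For these, the axis contains a point $z$ such that both $z$ and $\gamma z$ lie within a distance $C_2$ of the segment $[c_y(0),c_y(i)]$.

This segment is determined by $(y,i)$ and has length $O(n)$. Its $C_2$-neighborhood is covered by $O(n)$ balls of fixed radius. Since $Y$ is compact, a bounded number of deck transformations send a point of one given ball into another. So each pair $(y,i)$ accounts for $O(n^2)$ conjugacy classes.

By (P1), distinct orbits give distinct classes. Therefore
$$
\#\{\gamma\text{ prime and regular}:\alpha(\gamma)\le L\}\ \le\ O(n^3)\,|E_n|+O(1).
$$
Taking growth rates as $L\to\infty$ gives
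$$\mathrm{ent}(\alpha)\le(1+\delta)\,h_{\rm top}(V)/|s| .$$
Letting $\delta\to0$ concludes the proof. ∎
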